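\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.2cm]{geometry}
\usepackage{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\renewcommand{\AA}{\mathbb{A}}
\newcommand{\gm}{{\mathbb{G}_m}}
\newcommand{\kk}{\Bbbk}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\tG}{\widetilde{G}}
\newcommand{\tM}{\widetilde{M}}
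\newcommand{\red}{\mathrm{red}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\lra}{\longrightarrow}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lema}[teo]{Lemma}
\newtheorem{coro}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\theoremstyle{remark}
\newtheorem{nota}[teo]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Gauss-Manin complexes of Dwork families: extensions and integral structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Casta\~no Dom\'inguez described the invariant part of the Gauss-Manin complex of an affine Dwork family up to two extension problems. We determine that complex up to isomorphism. We do so for exponents of arbitrary signs, for every rank one twist and, on the topological side, for every commutative ring of coefficients. As applications we compute the integral monodromy of the whole primitive cohomology of every Dwork family, and we remove the monodromy assumption from a realization theorem of Abdelraouf and Gugiatti.
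\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\kk$ is an algebraically closed field of characteristic zero and $n\geq1$. Take nonnegative integers $m_0,\ldots,m_n$ with sum $d$, at least two of them nonzero. The Dwork family of exponent $m$ is
$$\cX:\ z_0^d+\ldots+z_n^d=\lambda z^m\ \subset\ \PP^n\times\AA^1,$$
with projection $p:\cX\to\AA^1$ and fibers $X_\lambda$. The group $\tG=\mu_d^{n+1}/\mu_d$ acts on $\PP^n$, and $g\in\tG$ carries $X_\lambda$ to $X_{\lambda/g^m}$. The subgroup $G=\{g:g^m=1\}$ thus acts on each fiber.

The Gauss-Manin complex $p_+\cO_\cX$ is governed by a monomial function on a hyperplane, which we study for exponents of any sign. Let $w=(w_0,\ldots,w_{n+1})\in\ZZ^{n+2}$ have sum zero, greatest common divisor one and at least three nonzero entries. Put
$$T=\mathbb{G}_m^{n+1},\qquad Z=\{x\in T: x_0+\ldots+x_n=1\},\qquad F=x_0^{w_0}\cdots x_n^{w_n}:T\to\gm,\qquad f=F|_Z,$$
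$$N=\sum_{w_i>0}w_i\geq2,\qquad \gamma=(-1)^{w_{n+1}}\prod_{w_i\neq0}w_i^{w_i}.$$
The coordinate of $\gm$ is $t$, and $T_t$, $Z_t$ are the fibers of $F$, $f$. For $\alpha\in\kk^{n+2}$ with sum zero we write $x^\alpha=x_0^{\alpha_0}\cdots x_n^{\alpha_n}$ and
$$K_{w,\alpha}=f_+\left(\cO_Z\,x^\alpha\right).$$
The Dwork family corresponds to $w=(m_0,\ldots,m_n,-d)/\gcd(m)$. The other $w$ account for the other pencils with $n+2$ monomials in an $n$-dimensional torus (cf.\ Lemma \ref{pencil}).

\subsection{Earlier work}

Assume for a moment that the $m_i$ are positive and coprime. The main theorem of Casta\~no Dom\'inguez \cite[Thm.~1.5]{CD} says that $K=K_{w,0}$ has constant cohomology in negative degrees, computes its ranks, and provides exact sequences
\begin{equation}\label{old}
0\to\cG\to\cH^0K\to\cO_\gm^n\to0,\qquad 0\to\cH^\red\to\cG\to\bigoplus_\rho\cK_\rho\to0.
\end{equation}
Here $\cH^\red$ is an explicit irreducible hypergeometric module and the $\cK_\rho$ are explicit Kummer modules. The nonconstant part of $(p_+\cO_\cX)^G$ follows \cite[Thm.~1.4]{CD}. Neither extension in \eqref{old} is determined there.

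On the smooth locus of $p$, with coefficients in a field of characteristic zero, all the eigenspaces of $G$ are known by work of Katz \cite{Ka2}, Kloosterman \cite{Kl} and Negishi \cite{Ne1,Ne2}. The last of these papers also treats deformations by several monomials. For untwisted families of Laurent polynomials, Stienstra \cite{St} and Reichelt \cite{Re} compare the Gauss-Manin system with a resonant GKZ system. Our sequence \eqref{four} is a one-variable analogue of Reichelt's four-term sequence.

When no $w_i$ vanishes, the pure part of the primitive cohomology of $Z_t$ is expected to be an irreducible hypergeometric local system. Corti and Golyshev \cite{CG} proved this for the $w$ attached to well-formed weighted projective spaces. Abdelraouf and Gugiatti \cite{AG} proved it when one sign occurs only once in $w$, and when $\dim Z_t$ is one or even. In the remaining cases they assume that the monodromy at $\gamma$ is nontrivial, and they leave the verification as a problem.

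As for lattices, the description of irreducible hypergeometric monodromy by companion matrices is due to Levelt (see \cite{BH}). Mirror symmetry gives descriptions by $K$-theory, for instance \cite{Ir} for mirrors of toric orbifolds and their hypersurfaces, and \cite{SV} for nonresonant parameters. The lattice of the Fermat fiber and its intersection form go back to Pham \cite{Ph} (see \cite{Lo}). For $m=(1,\ldots,1)$ the vanishing cycles have been studied in symplectic topology, for instance in \cite{NU}.

\subsection{Some notions on hypergeometric objects}

Our reference for $\cD$-modules is \cite{HTT}. Put $D=t\partial_t$ and $\cK_\rho=\cD/\cD(D-\rho)$ on $\gm$. For two lists $a,b$ of elements of $\kk$ of the same length, set
$$\cH_\gamma(a;b)=\cD\Big/\cD\Big(\gamma\prod_k(D-a_k)-t\prod_k(D-b_k)\Big).$$
This module is irreducible if no $a_k-b_l$ is an integer \cite[\S3.2]{Ka1}, and for empty lists it is the delta module at $\gamma$. In the reducible case it depends on the parameters themselves, not only on their classes modulo $\ZZ$. We single out one choice.

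\begin{defi}
We denote by $\cH_\gamma[a;b]$ the hypergeometric module obtained after moving all the $a_k$ and $b_l$, by integers, into one and the same set of representatives of $\kk/\ZZ$. Deleting pairs of equal entries, one from each list, as long as possible, gives an irreducible module $\cH_\gamma[a;b]^\red$. We write $\cH_{w,\alpha}=\cH_\gamma[a;b]$ for the lists of length $N$
\begin{equation}\label{param}
a=\left(\frac{\alpha_i+j}{w_i}\right)_{w_i>0,\ 0\leq j<w_i},\qquad b=\left(\frac{\alpha_i+j}{w_i}\right)_{w_i<0,\ 0\leq j<|w_i|}.
\end{equation}
\end{defi}

By Proposition \ref{model}, the choice of representatives does not matter. The topological counterpart makes sense over any commutative ring $R$. Take as base point $\gamma e^{-\ii\varepsilon}\in\CC^*$, with $\varepsilon>0$ small. The \emph{inner} and \emph{outer} loops run once counterclockwise along the circle $|t|=|\gamma|$, avoiding $\gamma$ on the inside and on the outside, respectively.

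\begin{defi}
Let $A,B\in R[u]$ be monic of degree $r\geq1$, with invertible constant terms. On the module $R[u]_{<r}$ of polynomials of degree less than $r$, let $c$ be the coefficient of $u^{r-1}$, and put
$$h_A(v)=uv-c(v)A,\qquad h_B(v)=uv-c(v)B.$$
The \emph{Levelt sheaf} $\cS_R(A,B)$ on $\CC^*$ is, outside $\gamma$, the local system with fiber $R[u]_{<r}$ and monodromies $h_A$ and $h_B$ along the inner and outer loops. Its stalk at $\gamma$ is the submodule $\ker c$, on which $h_A=h_B$.
\end{defi}

\subsection{Contents of the paper}

Our first main result determines $K_{w,\alpha}$ in the derived category.

\begin{teo}\label{deRham}
\begin{enumerate}[i)]
\item If $\alpha\notin\kk w+\ZZ^{n+2}$, then $K_{w,\alpha}\cong\cH_{w,\alpha}$.
\item If $\alpha\in\rho w+\ZZ^{n+2}$ with $\rho\in\kk$, let $a',b'$ be obtained by deleting one entry congruent to $\rho$ from each list in \eqref{param}. Then
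$$K_{w,\alpha}\cong\cH_\gamma[a';b']\oplus\bigoplus_{k=0}^{n-1}\cK_\rho^{\binom{n}{k+1}}[k].$$
\end{enumerate}
In both cases, every nonzero submodule of the hypergeometric summand contains $\cH_{w,\alpha}^\red$.
\end{teo}

In the situation of \cite{CD} this solves both extension problems. The first sequence in \eqref{old} splits, no nonzero submodule of $\bigoplus\cK_\rho$ lifts to $\cG$, and
$$\cG\cong\cH_\gamma\left(\frac1{w_0},\ldots,\frac{w_0-1}{w_0},\ \frac1{w_1},\ldots,\frac{w_1}{w_1},\ \ldots,\ \frac1{w_n},\ldots,\frac{w_n}{w_n};\ \frac1d,\ldots,\frac{d-1}{d}\right).$$

Now let $\kk=\CC$ and $\Pi=\pi_1(T)$. For $i\leq n$ let $e_i\in\Pi$ be the positive loop of the coordinate $x_i$, and let $e_{n+1}=-e_0-\ldots-e_n$. Write $y_i$ for $e_i$ seen in the group ring $\Lambda=\ZZ[\Pi]$. Any commutative $\Lambda$-algebra $R$ defines a rank one local system $\cL_R$ on $T$, with monodromy $y_i$ along $e_i$. Put
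$$A=\prod_{w_i>0}\left(u^{w_i}-y_i\right),\qquad B=\prod_{w_i<0}\left(u^{|w_i|}-y_i^{-1}\right).$$
The substitution $\ev:\Lambda[u^{\pm1}]\to\ZZ[u^{\pm1}]$, $y_i\mapsto u^{w_i}$, kills $A$ and $B$. Its kernel therefore cuts out a subsheaf $\cS^0\subset\cS_\Lambda(A,B)$. Let $\kappa:T\setminus Z\to T$ be the inclusion, so that the generic stalk of $\bR F_*\kappa_!\cL_R$ computes $H^\bullet(T_t,Z_t;\cL_R)$.

\begin{teo}\label{Betti}
For every commutative $\Lambda$-algebra $R$ the following hold.
\begin{enumerate}[i)]
\item $\bR F_*\kappa_!\cL_R\cong\cS_R(A,B)[-n]$.
\item $\bR f_*(\cL_R|_Z)\cong\cS^0\otimes^\bL_\Lambda R\,[1-n]$.
\item If all $y_i=1$ in $R$, the classes coming from $T_t$ give an exact sequence
$$0\lra R^{\oplus n}\lra\bR^{n-1}f_*R\lra\cS_R\left(\frac A{u-1},\frac B{u-1}\right)\lra0.$$
It splits if both signs occur at least twice in $w$. If $w_k$ is the only entry of its sign, it splits if and only if $w_k$ is invertible in $R$.
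\end{enumerate}
\end{teo}

Here and below, zero entries are not counted as having a sign. In the situation of \cite{CD}, the constant part thus splits off exactly when $d$ is invertible. We also obtain the realization theorem of \cite{AG} with no assumption on the monodromy.

\begin{coro}\label{pure}
Assume that no $w_i$ vanishes. The weight $n-1$ part of $H^{n-1}(Z_t,\CC)/H^{n-1}(T_t,\CC)$ is the local system of horizontal sections of $\cH^\red_{w,0}$. Dually, $\operatorname{gr}^W_{n-1}$ of the primitive part of $H_c^{n-1}(Z_t,\CC)$ is its local system of solutions.
\end{coro}

Return to the projective family, with $w=(m,-d)/\gcd(m)$ and $N=d/\gcd(m)$. Let $j:\gm\to\AA^1$ be the inclusion and $\iota(\lambda)=\lambda^{-N}$. The characters $g\mapsto g^v$ of $G$ are indexed by the vectors $v\in(\ZZ/d)^{n+1}$ with sum zero, modulo multiples of $m$. Call such a class \emph{admissible} if $v_i\neq0$ whenever $m_i=0$. We lift $v$ to an integer vector with sum zero and put $\alpha(v)=(v/d,0)$.

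\begin{teo}\label{projective}
There is an isomorphism of complexes of $\cD_{\AA^1}$-modules
$$p_+\cO_\cX\cong\bigoplus_{k=0}^{n-1}\cO_{\AA^1}[n-1-2k]\ \oplus\bigoplus_{v\text{ admissible}}j_{!+}\iota^+\cH^\red_{w,\alpha(v)}.$$
The pullback by $g\in G$ is trivial on the first sum and is multiplication by $g^v$ on the summand of index $v$.
\end{teo}

On the smooth locus this is the known result quoted above. The statement adds the singular fibers, and in particular the summands supported on them. Our last result glues all the eigenspaces over $\ZZ$.

Let $\kk=\CC$, and let $g_i\in\tG$ multiply $z_i$ by $e^{2\pi\ii/d}$. From now on groups act on singular cohomology by push-forward. Set
$$V=\left\{\xi\in\ZZ[\tG]:(1+g_i+\ldots+g_i^{d-1})\xi=0\text{ for all }i\right\},\qquad\Theta=\prod_{m_i>0}(1-g_i).$$
For $k\in\ZZ/N$ let $\lambda_k=e^{-2\pi\ii k/N}\gamma^{-1/N}$, where $\gamma^{-1/N}>0$. For $\xi=\sum\xi(g)g$ let $\xi_k$ be the sum of those terms with $g^m=e^{2\pi\ii k/N}$.

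\begin{teo}\label{lattice}
The morphism $p$ is smooth outside the points $\lambda_k$. There is an isomorphism of $\tG$-modules
$$H^{n-1}(X_0,\ZZ)/H^{n-1}(\PP^n,\ZZ)\cong V$$
under which the clockwise monodromy around $\lambda_k$, reached from $0$ along a segment, is
$$\xi\longmapsto\xi-\Theta\,\xi_k.$$
If all $m_i$ are positive, the isomorphism can be chosen so that moreover $\Theta$ is Poincar\'e dual to a vanishing cycle, and the intersection form is given, up to a global sign, by $\langle\xi,g\Theta\rangle=\xi(g)$.
\end{teo}

The proofs use no induction on $n$. They rest on the Mellin transform of Loeser and Sabbah \cite{LS} and on its topological analogue, in the spirit of Gabber and Loeser \cite{GL}. Section \ref{hyper} gives a model for $\cH_\gamma[a;b]$, and Section \ref{mellin} proves Theorem \ref{deRham}. Section \ref{integral} proves Theorem \ref{Betti} and Corollary \ref{pure}. Section \ref{dwork} deals with the projective family. We do not address the $p$-adic question raised in \cite{CD}.

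\section{Reducible hypergeometric $\cD$-modules}\label{hyper}

Put $s=-D$, so that $ts=(s+1)t$. A $\cD_\gm$-module is then a $\kk[s]$-module with a bijective semilinear operator $t$, which identifies its localizations at $\sigma+1$ and at $\sigma$ for every $\sigma\in\kk$. Hence a morphism is bijective, or zero, as soon as it is so at one point of each class of $\kk/\ZZ$.

Given lists $a,b$ of the same length, put $P(s)=\prod(s+a_k)$, $Q(s)=\prod(s+b_k)$ and
$$o(\sigma)=\#\{k:\sigma+a_k\in\ZZ_{>0}\}+\#\{k:\sigma+b_k\in\ZZ_{<0}\}.$$
Make $\kk(s)$ a $\cD_\gm$-module by
\begin{equation}\label{action}
t\cdot r(s)=\gamma\,\frac{P(s)}{Q(s+1)}\,r(s+1).
\end{equation}
Since $o(\sigma+1)-o(\sigma)=\ord_\sigma\big(P(s)/Q(s+1)\big)$, the subspace
$$\cM(a;b)=\{r\in\kk(s):\ord_\sigma r\geq-o(\sigma)\text{ for all }\sigma\in\kk\}$$
is stable under $t^{\pm1}$. It is thus a $\cD_\gm$-module whose localizations are free of rank one.

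\begin{prop}\label{model}
\begin{enumerate}[i)]
\item For any choice of representatives, $\cH_\gamma[a;b]\cong\cM(a;b)$.
\item $\cH_\gamma[a;b]^\red$ is a submodule of $\cH_\gamma[a;b]$ contained in every nonzero submodule. The quotient is $\bigoplus_{\rho\in\kk/\ZZ}\cD/\cD(D-\rho)^{c_\rho}$, where $c_\rho$ is the smaller of the multiplicities of the class $\rho$ in $a$ and in $b$.
\item If $c_\rho>0$, the kernel of any surjection $\cH_\gamma[a;b]\to\cK_\rho$ is isomorphic to $\cH_\gamma[a';b']$, where one entry congruent to $\rho$ has been deleted from each list.
\end{enumerate}
\end{prop}

\begin{proof}
i) Division by $s+a_k$ is an isomorphism from $\cM(a;b)$ onto the module with $a_k$ replaced by $a_k+1$. Division by $s+b_k$ does the same for the replacement of $b_k$ by $b_k-1$. So we may assume that congruent parameters are equal, and then $\cH:=\cH_\gamma[a;b]=\cH_\gamma(a;b)$. Now each class of $\kk/\ZZ$ contains a point $\sigma$ with $o(\sigma)=0$: take the negative of a parameter if the class contains one, and any point otherwise.

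The operator $\gamma P(s)-tQ(s)$ kills $1\in\cM(a;b)$, which gives a morphism $\cH\to\cM(a;b)$. Over $\kk[s]$, the module $\cH$ is generated by the classes $\epsilon_l$ of $t^l$, $l\in\ZZ$, and
$$\gamma P(s+l)\,\epsilon_l=Q(s+l+1)\,\epsilon_{l+1}.$$
If $o(\sigma)=0$, then $Q(\sigma+l+1)\neq0$ for $l\geq0$ and $P(\sigma+l)\neq0$ for $l<0$. So $\epsilon_0$ generates the localization $\cH_\sigma$. Its image $1$ is a basis of $\cM(a;b)_\sigma$. The morphism is therefore bijective at $\sigma$, and hence everywhere.

ii) The hypergeometric operator is the product of the reduced one and $C=\prod(D-\rho)^{c_\rho}$, in this order. Right multiplication by $C$ embeds $\cH^\red$ in $\cH$, with quotient $\cD/\cD C$. By i), any two nonzero $\kk[s]$-submodules of $\cH$ have nonzero intersection. As $\cH^\red$ is irreducible, it lies in every nonzero submodule.

iii) Factoring out a single $D-\rho$ gives one surjection with the stated kernel. The $\kk[s]$-module $\cK_\rho$ is supported on $-\rho+\ZZ$ and has length one at $-\rho$, where $\cH$ is free of rank one. So all morphisms $\cH\to\cK_\rho$ are proportional.
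\end{proof}

\section{Mellin transform and proof of the first main result}\label{mellin}

Put $s_i=-x_i\partial_{x_i}$ for $i\leq n$, $s_{n+1}=-s_0-\ldots-s_n$, $\bs=(s_0,\ldots,s_{n+1})$ and $S=\kk[s_0,\ldots,s_n]$. The closed points of $\operatorname{Spec}S$ are the vectors of $\kk^{n+2}$ with sum zero. Let $L$ be the lattice of the integral ones, and $\fm$ the ideal of the origin. In $\cD_T$ we have $x^\mu g(\bs)=g(\bs+\mu)x^\mu$ for $\mu\in L$ and $g\in S$. As before, bijectivity of a morphism of $\cD_T$-modules can be tested at one point of each $L$-orbit.

For $k\geq0$ write $(s)_k=s(s+1)\cdots(s+k-1)$ and $(s)_{-k}=1/\big((s-1)\cdots(s-k)\big)$. For $\nu\in\ZZ^{n+2}$ put $E_\nu=\prod_{i=0}^{n+1}(s_i)_{\nu_i}$. Then $E_\nu(\bs+\mu)E_\mu(\bs)=E_{\nu+\mu}(\bs)$ for $\mu\in L$, so the rule
$$x^\mu\cdot r=(-1)^{\mu_{n+1}}E_\mu(\bs)\,r(\bs+\mu)$$
makes the fraction field of $S$ a $\cD_T$-module. This is the rule obeyed by rational multiples of Dirichlet's integral of $x^\bs\,dx/x$ over a simplex. For $g\in S$ we have
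\begin{equation}\label{shift}
x^\mu\cdot(gE_\nu)=\pm g(\bs+\mu)E_{\nu+\mu},\qquad E_\nu\in\Big(\prod_{\nu_i>0}s_i\Big)S_\fm.
\end{equation}
Thus $\tM=\sum_\nu SE_\nu$ is a $\cD_T$-submodule, and $\tM_\fm=S_\fm$. It is the increasing union of the free modules $SE_{(-k,\ldots,-k)}$, so it is flat over $S$.

\begin{prop}\label{beta}
Let $M$ be the direct image of $\cO_Z$ in $T$. There is an exact sequence of $\cD_T$-modules $0\to M\to\tM\to\cO_T\to0$, in which $M_\fm=\fm S_\fm$.
\end{prop}

\begin{proof}
Let $\beta=s_0+\ldots+s_n\in\tM$. For $i\leq n$,
$$x_i\cdot\beta=\frac{s_i}{\beta+1}(\beta+1)=s_i,\qquad \partial_{x_i}\cdot\beta=-x_i^{-1}\cdot(\beta s_i)=-(\beta-1)\beta.$$
So $\beta$ is killed by $1-\sum x_i$ and by all $\partial_{x_i}-\partial_{x_l}$. These operators present $M$, which is irreducible by Kashiwara's equivalence. Hence we may identify $M$ with $\cD_T\cdot\beta$, and it contains $\fm$.

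Define $\pi:\tM\to\cO_T$ by
$$\pi(r)=\sum_{\mu\in L}(x^{-\mu}\cdot r)(0)\,x^\mu.$$
For $r=gE_\nu$, \eqref{shift} shows that only those $\mu$ with $\mu_i\geq\nu_i$ for all $i$ contribute. There are finitely many of them, because $\sum\mu_i=0$. The map $\pi$ commutes with the $x^\mu$. It commutes with the $s_i$ too, since $x^{-\mu}s_i=(s_i-\mu_i)x^{-\mu}$ and $s_i$ acts on $x^\mu\in\cO_T$ by $-\mu_i$. As $\pi(1)=1$, it is surjective and kills $\beta$.

It remains to see that $\tM/M\to\cO_T$ is injective. At the origin the source has length at most one and the target has length one. Now take a point outside $L$. After a translation by $L$, we may assume that all its integral coordinates are zero. Every $E_\nu$ is then regular at that point and $\fm$ contains a local unit, so $\tM/M$ vanishes there.
\end{proof}

Complete $t=x^w$ to a system of monomial coordinates $t,t_1,\ldots,t_n$ of $T$. For a $\cD_T$-module $M'$, the complex $F_+(M'x^\alpha)$ is the Koszul complex of the operators $t_l\partial_{t_l}$, in degrees $-n,\ldots,0$. Twisting by $x^\alpha$ replaces $s_i$ with $s_i-\alpha_i$. So if $I\subset S$ is the ideal of the line $\bs=sw+\alpha$, then
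\begin{equation}\label{tor}
\cH^{-k}F_+(M'x^\alpha)=\operatorname{Tor}_k^S(S/I,M'),
\end{equation}
where $D$ acts as $-s\in\kk[s]=S/I$ and $t$ acts as $x^w$.

\begin{lema}\label{line}
$F_+(\tM x^\alpha)\cong\cH_{w,\alpha}$.
\end{lema}

\begin{proof}
Neither side changes when $\alpha$ is translated by $L$. So we may assume that $\alpha_i\notin\ZZ_{>0}$ whenever $w_i=0$. Then $E_{(-k,\ldots,-k)}$ restricts to a nonzero rational function on the line. By flatness, the direct image is the single module $\tM/I\tM$, the union of the $\kk[s]$-submodules of $\kk(s)$ generated by those restrictions. It consists of the functions whose pole at each $\sigma$ has order at most
$$\#\{i:w_i\sigma+\alpha_i\in\ZZ_{>0}\}.$$
For $w_i\neq0$, the number $w_i\sigma+\alpha_i$ is a positive integer if and only if $\sigma+(\alpha_i+j)/w_i$ is a nonzero integer with the sign of $w_i$ for some $0\leq j<|w_i|$. Such a $j$ is unique. So the bound equals $o(\sigma)$ for the lists \eqref{param}. Finally
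$$(-1)^{w_{n+1}}E_w(sw+\alpha)=\gamma P(s)/Q(s+1),$$
so $t$ acts by \eqref{action}. Hence $\tM/I\tM=\cM(a;b)$, and Proposition \ref{model} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{deRham}]
The last assertion is Proposition \ref{model}.ii. By Proposition \ref{beta} and Lemma \ref{line} there is a triangle
$$K_{w,\alpha}\lra\cH_{w,\alpha}\lra F_+(\cO_Tx^\alpha)\lra.$$
In case i) the line misses $L$, which is the support of the $S$-module $\cO_T$. The third term vanishes by \eqref{tor}, and we are done.

In case ii) the projection formula gives $K_{w,\alpha}\cong K_{w,0}\otimes\cK_\rho$. Tensoring with $\cK_\rho$ adds $\rho$ to all hypergeometric parameters, so we may assume $\alpha=0$ and $\rho=0$. Now $\cH^{-k}F_+\cO_T=\cO_\gm^{\binom nk}$. The triangle gives $\cH^{-k}K_{w,0}=\cO_\gm^{\binom n{k+1}}$ for $k\geq1$, and an exact sequence
\begin{equation}\label{four}
0\lra\cO_\gm^n\lra\cH^0K_{w,0}=M/IM\lra\cH_{w,0}\lra\cO_\gm\lra0.
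\end{equation}
By Proposition \ref{model}.iii, the image of the middle arrow is $\cH_\gamma[a';b']$. The ring $\cD_\gm$ has global dimension one, so every bounded complex is the sum of its shifted cohomologies. We only have to construct a retraction onto $\cO_\gm^n$.

At least three entries of $w$ are nonzero, so at most one of them is alone in its sign. Let $w_k$ be that entry if it exists, and any nonzero entry otherwise. Then
\begin{equation}\label{signs}
\prod_{w_i>0}s_i\quad\text{and}\quad\prod_{w_i<0}s_i\quad\text{both belong to }\fm^2+(s_k).
\end{equation}
Let $Y=\fm/(\fm^2+(s_k))$, a vector space of dimension $n$, and let $\eta:M\to M_\fm=\fm S_\fm\to Y$ be the natural map. It kills $\fm M$, which contains $IM$. Define
$$M/IM\lra\cO_\gm\otimes_\kk Y,\qquad r\longmapsto\sum_{l\in\ZZ}t^l\otimes\eta(x^{-lw}\cdot r).$$
By \eqref{shift}, for $|l|$ large the element $x^{-lw}\cdot r$ is divisible in $S_\fm$ by one of the two products in \eqref{signs}. So the sum is finite. The map is $\cD_\gm$-linear for the same reason as $\pi$.

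Localize at $s=0$. The first term of \eqref{four} becomes the kernel of $\fm S_\fm/I\fm S_\fm\to S_\fm/IS_\fm$, which is $I/\fm I$. This is the space of linear forms vanishing at $w$. On it our map is the projection to $Y$, which is bijective because $s_k$ does not vanish at $w$. Therefore the composite $\cO_\gm^n\to M/IM\to\cO_\gm\otimes Y$ is an isomorphism.
\end{proof}

\section{Integral coefficients}\label{integral}

In this section $\kk=\CC$. The role of Proposition \ref{beta} is played by a theorem of Hattori \cite{Ha}: the complement of $n+1$ affine hyperplanes in general position in $\CC^n$ is homotopy equivalent to the $n$-skeleton of $(S^1)^{n+1}$. The variety $Z$ is such a complement. The map $H_1(Z)\to H_1(T)$ is bijective, and maps to a torus are determined up to homotopy by their effect on $H_1$. So, up to homotopy, $T$ is obtained from $Z$ by attaching one cell of dimension $n+1$. For any local system $\cL$ on $T$, it follows that
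\begin{equation}\label{hattori}
H^{n+1}(T,Z;\cL)\text{ is isomorphic to a fiber of }\cL,\qquad H^i(T,Z;\cL)=0\ \text{ for }i\neq n+1.
\end{equation}

\begin{proof}[Proof of Theorem \ref{Betti}.i]
Put $C_R=\bR F_*\kappa_!\cL_R[n]$ and $C=C_\Lambda$. The pair $(T,Z)$ is topologically locally trivial over $\CC^*$ outside a finite set. Over a small disc around any point, it has the homotopy type of a finite CW pair independent of the radius. So $C$ is constructible with perfect stalks, and $C_R=C\otimes_\Lambda^\bL R$. A Levelt sheaf has free stalks, so it suffices to treat $R=\Lambda$. Let $\Psi$ be the stalk of $C$ at the base point. For $t\in\CC^*$, let $\Phi_t$ be the cone of the map from the stalk $C_t$ to a nearby stalk.

\emph{Step 1: projectivity.} Let $\Lambda\to k$ be a morphism to an algebraically closed field. By \eqref{hattori} and the projection formula, for every rank one local system $E$ of $k$-vector spaces on $\CC^*$,
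\begin{equation}\label{aline}
H^\bullet(\CC^*,C_k[1]\otimes E)\text{ is one-dimensional and concentrated in degree }0.
\end{equation}
A perverse sheaf on $\CC^*$ has cohomology only in degrees $-1$ and $0$, and its Euler characteristic is the total dimension of its vanishing cycles. Let $P^i$ be the $i$-th perverse cohomology of $C_k[1]$, with $i\neq0$. The perverse spectral sequence degenerates, so $H^0(\CC^*,P^i\otimes E)=0$ for all $E$. Hence $\chi(P^i)\leq0$, and $P^i$ is a shifted local system. The same vanishing says that this local system has no quotient of rank one. Since $\pi_1(\CC^*)=\ZZ$, it is zero. Thus $C_k[1]$ is perverse, of Euler characteristic one.

Consequently $\Psi\otimes^\bL k$ and all $\Phi_t\otimes^\bL k$ lie in degree zero, and $\sum_t\dim(\Phi_t\otimes^\bL k)=1$. This holds for every $k$, so the perfect complexes $\Psi$ and $\Phi_t$ are projective modules. The ring $\Lambda$ is a factorial domain. Hence exactly one $\Phi_t$ is nonzero, and it is free of rank one.

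\emph{Step 2: characteristic polynomials.} Specialize $y_i$ to $e^{-2\pi\ii\alpha_i}$, with $\alpha\notin\CC w+\ZZ^{n+2}$. Such points are Zariski dense in $\operatorname{Spec}\Lambda$. The local system $\cL_\CC$ is that of horizontal sections of $\cO_Tx^\alpha$. It is nontrivial on $T_t$, so $\bR F_*\cL_\CC=0$ and $C_\CC[1]\cong\bR f_*(\cL_\CC|_Z)[n]$. By the Riemann-Hilbert correspondence and Theorem \ref{deRham}, this is the de Rham complex of $\cH_{w,\alpha}$.

It follows that $\Psi$ has rank $N$, and that the point with $\Phi_t\neq0$ is $\gamma$. Let $h$ and $h'$ be the monodromies of $\Psi$ along the inner and outer loops. Their specializations have eigenvalues $e^{-2\pi\ii a_k}$ and $e^{-2\pi\ii b_k}$, as one reads from the exponents at zero and infinity. These are the roots of the specializations of $A$ and $B$. By density, $h$ and $h'$ have characteristic polynomials $A$ and $B$.

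\emph{Step 3: a basis.} Choose any identification $\Phi_\gamma=\Lambda$ and let $c:\Psi\to\Lambda$ be the canonical map. The stalk $C_\gamma$ is the complex $\Psi\xrightarrow{c}\Lambda$ in degrees $0$ and $1$. Over $\Lambda$, or over any $k$ as above, the vectors of $\ker c$ extend to sections across $\gamma$, so $h$ and $h'$ agree on them.

Over $k$, the $h$-stable subspace $\bigcap_{l\geq0}\ker(ch^l)$ therefore defines a subsheaf of $\cH^0C_k$ that is locally constant on all of $\CC^*$. If it were nonzero, it would contain a rank one local system $E^\vee$, and then $H^0(\CC^*,C_k\otimes E)\neq0$. This contradicts \eqref{aline}. By the Cayley-Hamilton theorem, the map
$$(c,ch,\ldots,ch^{N-1}):\Psi\lra\Lambda^N$$
is thus bijective over every $k$, and so it is bijective.

Let $\epsilon$ be the preimage of $(0,\ldots,0,1)$. The matrix $(ch^{i+l}\epsilon)_{0\leq i,l<N}$ is antitriangular with ones on the antidiagonal. Hence $\epsilon,h\epsilon,\ldots,h^{N-1}\epsilon$ is a basis of $\Psi$, which we name $1,u,\ldots,u^{N-1}$. Then $c$ is the coefficient of $u^{N-1}$. In particular $c$ is onto, so $C$ is a sheaf with stalk $\ker c$ at $\gamma$. Both $h$ and $h'$ act on $\ker c$ as multiplication by $u$. They are therefore the companion matrices of their characteristic polynomials, that is, $h=h_A$ and $h'=h_B$.
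\end{proof}

\begin{proof}[Proof of Theorem \ref{Betti}.ii]
Again it suffices to take $R=\Lambda$. Let $\Pi_0=\pi_1(T_t)$, the kernel of the surjection $\Pi\to\ZZ$, $e_i\mapsto w_i$. The cohomology of $\Pi_0$ with coefficients in $\Lambda$ is $\ZZ[\Pi/\Pi_0]$, placed in degree $n$. So $\bR F_*\cL_\Lambda=\cU[-n]$, where $\cU$ is the local system with fiber $\ZZ[u^{\pm1}]$ and monodromy $u$, on which $\Lambda$ acts through $\ev$. Hence $\bR f_*(\cL_\Lambda|_Z)[n]$ is the cone of a morphism $\cS_\Lambda(A,B)\to\cU$.

The generic stalk of the source is generated by $1$ under $\Lambda$ and $h_A$. So the morphism is $\ev$ multiplied by an element of $\ZZ[u^{\pm1}]$. It is generically surjective, because $Z_t$ is affine of dimension $n-1$ and has no cohomology in degree $n$. That element is therefore a unit. The morphism is also surjective at $\gamma$, since $N\geq2$ and $\ev(\Lambda)=\ZZ[u^{\pm1}]$. Its cone is thus $\cS^0[1]$.
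\end{proof}

\begin{proof}[Proof of Theorem \ref{Betti}.iii]
Tensoring $0\to\cS^0\to\cS_\Lambda(A,B)\to\cU\to0$ with $R$ gives the sequence of the pair,
$$0\lra\Pi_0\otimes R\lra\cS^0\otimes_\Lambda R\lra\cS_R(A,B)\lra R\lra0.$$
The last map is evaluation at $u=1$, and division by $u-1$ identifies its kernel with the Levelt sheaf of the statement. The first term is $\operatorname{Tor}_1^\Lambda(\ZZ[u^{\pm1}],R)$. Comparing with the surjection $\ev:\Lambda\to\ZZ[u^{\pm1}]$, we see that $\mu\in\Pi_0$ is sent to the class of the constant polynomial $y^\mu-1$.

A morphism from $\cS^0\otimes R$ to a constant sheaf is the same as a linear map from the module $Y$ of coinvariants of its generic stalk. So the sequence of the statement splits if and only if $\Pi_0\otimes R\to Y$ is split injective.

Let $\fa$ be the kernel of $\ev$ in $\Lambda[u^{\pm1}]$. The generic stalk of $\cS^0$ is $\fa/(A)$, with $h_A$ acting as $u$ and $(h_A-h_B)v=c(v)B$. The map $c$ is onto on this stalk, which contains $u^{N-1}-y^\mu$ for a suitable $\mu\in\Pi$. Hence $Y=(\fa/(A,B))\otimes_{\Lambda[u^{\pm1}]}R$, where $u$ and the $y_i$ act on $R$ as $1$. In the variables $\tilde y_i=y_iu^{-w_i}$, the ideal $\fa$ is the augmentation ideal of $\ZZ[u^{\pm1}][\Pi]$. So $\fa\otimes R=\Pi\otimes R$, with $\tilde y_i-1$ corresponding to $e_i$. Moreover
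$$A=u^N\prod_{w_i>0}(1-\tilde y_i),\qquad B=u^N\prod_{w_i<0}(1-\tilde y_i^{-1}),$$
and a product of two or more such factors maps to zero in $\Pi\otimes R$.

If both signs occur at least twice, then $Y=\Pi\otimes R$, and $\Pi_0\to\Pi$ is split injective. If $w_k$ is alone in its sign, then $Y=(\Pi/\ZZ e_k)\otimes R$. Here $\Pi_0\to\Pi/\ZZ e_k$ is a map between lattices of rank $n$ with cokernel $\ZZ/w_k$. It becomes split injective over $R$ exactly when its determinant $\pm w_k$ is invertible.
\end{proof}

When no $w_i$ vanishes, the module $\Phi_\gamma$ has a geometric generator.

\begin{lema}\label{morse}
Assume that no $w_i$ vanishes. Then $f$ has exactly one critical point. It is nondegenerate and lies over $\gamma$. Moreover:
\begin{enumerate}[i)]
\item The map $\bR f_!\QQ\to\bR f_*\QQ$ is nonzero on the vanishing cycles at $\gamma$, in degree $n-1$.
\item In Theorem \ref{Betti}.i one can take $c$ to be the evaluation on a small $n$-ball in $T_t$ bounded by the vanishing sphere of $Z_t$.
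\end{enumerate}
\end{lema}

\begin{proof}
At a critical point all the $w_i/x_i$, $i\leq n$, are equal. So $x_i=-w_i/w_{n+1}$, and the critical value is $\gamma$. The Hessian of $\log f$ is proportional to the restriction of $\sum dx_i^2/w_i$ to $\sum dx_i=0$. It is nondegenerate because $w_0+\ldots+w_n\neq0$.

Let $C'$ be $\QQ_Z$ or $\kappa_!\cL_\Lambda$, and let $\phi$ denote vanishing cycles over $\gamma$. The complex $\phi C'$ on $T_\gamma$ is supported at the critical point. So the composite of the natural maps
$$\bR\Gamma_c(T_\gamma,\phi C')\lra\phi\,\bR F_!C'\lra\phi\,\bR F_*C'\lra\bR\Gamma(T_\gamma,\phi C')$$
is an isomorphism. For $C'=\QQ_Z$ this gives i). For $C'=\kappa_!\cL_\Lambda$, the last term is the cohomology of the ball relative to its boundary, namely $\Lambda[-n]$. Evaluation on the ball is thus a surjection $\Phi_\gamma\to\Lambda$, hence an isomorphism. Any identification $\Phi_\gamma=\Lambda$ was allowed in Step 3 above, which gives ii).
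\end{proof}

\begin{proof}[Proof of Corollary \ref{pure}]
By Theorem \ref{deRham}, $\cH^0K_{w,0}=\cG\oplus\cO_\gm^n$, where $\cH^\red_{w,0}$ is the only irreducible submodule of $\cG$. The classes coming from $T_t$ form a constant submodule of rank $n$ by Theorem \ref{Betti}.iii, so they form the second summand. By \cite{Sa}, the quotient $\cG$ underlies a mixed Hodge module of weights at least $n$. The submodule $W_n\cG$ is semisimple, so it is either zero or $\cH_{w,0}^\red$.

The image of $\cH^0f_!\cO_Z\to\cH^0f_+\cO_Z$ is pure of weight $n$. By Lemma \ref{morse}.i it has nonzero vanishing cycles at $\gamma$, so it is not contained in $\cO_\gm^n$. Hence $W_n\cG=\cH^\red_{w,0}$. Weight $n$ for a Hodge module on a curve means weight $n-1$ on the fibers. This proves the first assertion, and the second follows by Poincar\'e duality.
\end{proof}

\begin{nota}
The assumption made in \cite[Thm.~1.1]{AG} can also be read directly from Theorem \ref{Betti}.iii. The monodromy at $\gamma$ is nontrivial as soon as $A\neq B$, that is, as soon as $\cH^\red_{w,0}$ has positive rank.
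\end{nota}

\section{Dwork families and proof of the remaining results}\label{dwork}

We first relate pencils with $n+2$ monomials to the complexes $K_{w,\alpha}$. Let $\TT$ be an $n$-dimensional torus with character lattice $\Xi$, and let $\nu_0,\ldots,\nu_n\in\Xi$ be nonzero and affinely independent. Let $\sum_{i\leq n} w_i\nu_i=0$ be the primitive relation for which $w_{n+1}:=-\sum_{i\leq n}w_i$ is negative, and put $\iota(\lambda)=\lambda^{w_{n+1}}$. Every $v\in\Xi$ is uniquely a rational combination $\sum\alpha_i\nu_i$ with $\sum\alpha_i=0$. Write $\alpha(v)=(\alpha_0,\ldots,\alpha_n,0)$.

\begin{lema}\label{pencil}
For $W=\sum z^{\nu_i}:\TT\to\AA^1$ we have $j^+W_+\cO_\TT\cong\bigoplus_v\iota^+K_{w,\alpha(v)}$, where $v$ runs over $\Xi/\sum\ZZ\nu_i$. This is the decomposition into eigenspaces for the finite group $\bigcap\ker\nu_i$.
\end{lema}

\begin{proof}
The map $z\mapsto(z^{\nu_i})_i$ is an isogeny onto the torus $\ker F$. So $x_i=z^{\nu_i}/\lambda$ defines a Galois covering $\TT\times\gm\to T\times_{F,\iota}\gm$ with group $\bigcap\ker\nu_i$. The preimage of $Z$ is the graph $\lambda=W(z)$. The direct image of the structure sheaf by the covering has as a basis the eigenfunctions $z^v$, and $z^v$ is a branch of $x^{\alpha(v)}$. The claim follows by base change along $\iota$.
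\end{proof}

For the Dwork family we take $\TT=\{z_0\cdots z_n\neq0\}\subset\PP^n$ and $z^{\nu_i}=z_i^d/z^m$. The finite group is $G$, and $w$, $\iota$ and $\alpha(v)$ are those of the introduction.

We need two facts about the fibers. First, let $z$ be a singular point of the intersection of $X_\lambda$ with a coordinate subspace, possibly $\PP^n$ itself. Then $dz_i^d=\lambda m_iz^m$ for all $i$, which forces $z^m\neq0$ and $\gamma\lambda^N=1$. So $\cX$ is smooth, and for $\gamma\lambda^N\neq1$ the fiber $X_\lambda$ is smooth and transverse to all coordinate subspaces. Second, the primitive cohomology of the Fermat hypersurface $X_0$ is the sum, with multiplicity one, of the characters $g\mapsto g^v$ of $\tG$ with all $v_i\neq0$ in $\ZZ/d$ (see \cite[\S7]{De}).

\begin{proof}[Proof of Theorem \ref{projective}]
By the decomposition theorem \cite{BBD}, $p_+\cO_\cX$ is a sum of shifted semisimple modules. This holds over $\kk$ because the family is defined over $\QQ$. These modules have no singularity at the origin, so they are the middle extensions of their restrictions to $\gm$. We first find their nonconstant composition factors.

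Suppose that $m_i=0$. The copy of $\mu_d$ scaling $z_i$ then lies in $G$, and the quotient of $\cX$ by it is $\PP^{n-1}\times\AA^1$. So the eigenspace of a nonadmissible $v$ has constant cohomologies.

Let $v$ be admissible, and stratify $\cX$ according to which coordinates vanish. The strata are smooth, and the open one is the graph of $W$. Consider a stratum on which $z_i=0$. If $m_i>0$, it is a product with $\AA^1$. If $m_i=0$, it is fixed pointwise by the above copy of $\mu_d$, so it does not contribute to the eigenspace of $v$. By excision and Lemma \ref{pencil}, that eigenspace has, over $\gm$ and in each degree, the same nonconstant composition factors as $\iota^+K_{w,\alpha(v)}$.

The list $b$ consists of the classes $k/N$, each occurring once. By Theorem \ref{deRham} and Proposition \ref{model}, the composition factors of the cohomologies of $K_{w,\alpha(v)}$ are $\cH^\red=\cH^\red_{w,\alpha(v)}$, in degree zero, and some modules $\cK_{k/N}$. The latter become constant under $\iota^+$. The module $\iota^+\cH^\red$ is semisimple, because $\iota$ is Galois. It has no constant factor, because $\iota_+\iota^+\cH^\red=\bigoplus_k\cH^\red\otimes\cK_{k/N}$ has no Kummer factor. So $p_+\cO_\cX$ is the second sum of the statement plus a constant complex.

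Finally we count ranks. The class $k/N$ occurs in the list $a$ if and only if $v_i\equiv km_i \bmod d$ for some $i$ with $m_i>0$. For admissible $v$, the rank of $\cH^\red$ is therefore the number of vectors $v-km$, $k\in\ZZ/N$, with no zero entry. So the second sum accounts for all the primitive cohomology of $X_0$. The constant complex must then be the one given by the powers of the hyperplane class.
\end{proof}

\begin{nota}
For $m=(1,\ldots,1)$, the summand of index $v$ is punctual exactly when the $v_i$ run through all residues modulo $d$. This never happens for even $d$, and it happens for $(d-1)!$ classes if $d$ is odd. For $d=3$ we get two delta modules at each singular point, in agreement with the singular fibers being triangles.
\end{nota}

\begin{proof}[Proof of Theorem \ref{lattice}]
Put $H_\lambda=H^n(\TT,X_\lambda\cap\TT;\ZZ)$. By transversality these groups form a $\tG$-equivariant local system outside the $\lambda_k$. We identify $H_\lambda$ with $H_0$, along a segment, for all such $\lambda$ with $|\lambda|\leq\lambda_0$.

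\emph{Step 1: the monodromy of $H_\lambda$.} For $\tau\in\CC$ put $\lambda=e^{-2\pi\ii\tau/N}$. The formulas $x_i=z_i^d/(\lambda z^m)$ define a covering homomorphism $\TT\times\CC\to T$, on which $F=e^{2\pi\ii\tau}$. Its kernel is
$$\Delta=\{(g,k)\in\tG\times\ZZ:g^m=e^{2\pi\ii k/N}\}.$$
For $i\leq n$, the loop $e_i$ lifts to a path from the identity to $(g_i,w_i)$. Choose $\omega\in\tG$ with $(\omega,1)\in\Delta$. The quotient of $\TT\times\CC$ by the subgroup generated by $(\omega,1)$ is a covering of $T$ with group $G$. The direct image of $\ZZ$ by this covering is $\cL_R$, with $R=\ZZ[G]$ and $y_i=g_i\omega^{-w_i}$ for $i\leq n$.

Theorem \ref{Betti}.i, applied at a lift of the base point close to $\lambda_0$, identifies $H_0$ with $R[u]_{<N}=R[u]/(B)$, on which $h_B$ is multiplication by $u$. Here $B=u^N-\omega^{-N}$, so $u\mapsto\omega^{-1}$ identifies $R[u]/(B)$ with $\ZZ[\tG]$.

The outer loop lifts to a path from $\tau$ to $\tau+1$ along which $|\lambda|\leq\lambda_0$. In the quotient, $(z,\tau+1)$ is identified with $(\omega^{-1}z,\tau)$. Hence $h_B$ is the action of $\omega^{-1}$ on $H_0$, and the isomorphism $H_0\cong\ZZ[\tG]$ is $\tG$-equivariant.

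In $\ZZ[\tG]$ we have $A=\prod_{m_i>0}(u^{w_i}-g_iu^{w_i})=u^N\Theta$. The clockwise monodromy around $\lambda_0$ is therefore
$$h_B^{-1}h_A:\ v\longmapsto v-c(v)u^{N-1}\Theta.$$
Change the identification by putting $\xi=u^{1-N}v$. Then $c(v)=\xi_0$, and the monodromy becomes $\xi\mapsto\xi-\Theta\xi_0$. Conjugating by $\omega^k$, which carries $X_{\lambda_0}$ to $X_{\lambda_k}$, gives the formula at $\lambda_k$.

\emph{Step 2: the sublattice $V$.} The map $H^n(\PP^n)\to H^n(X_0)$ is injective, so $H^{n-1}(X_0)/H^{n-1}(\PP^n)=H^n(\PP^n,X_0)$. For $J\subsetneq\{0,\ldots,n\}$, let $\PP_J$ be the subspace where the coordinates in $J$ vanish. By transversality, the Leray spectral sequence of $\TT\subset\PP^n$ reads
$$E_2^{i,l}=\bigoplus_{|J|=l}H^i(\PP_J,X_0\cap\PP_J;\ZZ)\ \Longrightarrow\ H^{i+l}(\TT,X_0\cap\TT;\ZZ).$$
The variety $\PP_J\setminus X_0$ is smooth and affine of dimension $n-l$. By Poincar\'e duality and the Andreotti-Frankel theorem, $E_2^{i,l}$ vanishes for $i+l<n$ and is torsion free for $i+l=n$. So no nonzero differential arrives in total degree $n$. Hence the restriction $H^n(\PP^n,X_0)\to H_0$ is injective, with torsion free cokernel. It commutes with $\tG$ and with the monodromy.

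A saturated submodule of $\ZZ[\tG]$ is determined by the complex characters that occur in it. For the image of $H^n(\PP^n,X_0)$, these are the characters that are nontrivial on every $g_i$. The same is true of $V$, which is also saturated. So the image is $V$.

\emph{Step 3: the intersection form.} Assume that all $m_i>0$. The singular points of $X_{\lambda_0}$ then lie in $\TT$, over the critical point of Lemma \ref{morse}. They are nodes, permuted simply transitively by $G$. Choose $c$ as in that lemma. Then $\xi(g)=\int_{g\delta}\xi$ for $g\in G$ and $\xi\in V$, where $\delta$ is the suitably oriented vanishing cycle of one of the nodes.

Let $\delta^\vee\in V$ be the class of the Poincar\'e dual of $\delta$. By the Picard-Lefschetz formula, the monodromy around $\lambda_0$ is $\xi\mapsto\xi\pm\xi_0\delta^\vee$, with a sign independent of $\xi$. Comparing with Step 1, the element $\zeta=\Theta\pm\delta^\vee\in V$ satisfies $\xi_0\zeta=0$ for all $\xi\in V\otimes\CC$. Let $\psi$ be a character occurring in $V$, and take $\xi=\sum_g\psi(g)^{-1}g$. Then $\psi(\xi_0)=|G|$, so $\psi(\zeta)=0$. Hence $\zeta=0$.

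Thus $\Theta=\mp\delta^\vee$, and $\langle\xi,\Theta\rangle$ equals $\xi(1)$ up to a fixed sign. The formula for $g\Theta$ follows from the $\tG$-invariance of the intersection form. It determines the form, because the elements $g\Theta$ span $V\otimes\QQ$.
\end{proof}

\end{document}
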